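\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\newcommand{\OPTm}{\mathrm{OPT}_{\mathrm{multi}}}
\newcommand{\OPTs}{\mathrm{OPT}_{\mathrm{simple}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Alg}{\textup{\texttt{SplitPush}}}

\title{Instance-Optimal PageRank Estimation\\ in Directed Graphs with Bounded In-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

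\begin{document}
\maketitle

\begin{abstract}
We consider the local estimation of a node's PageRank centrality in an $n$-node directed graph whose in-degrees are promised to be at most $\Delta$. Thorup, Wang, Wei, and Yang [SODA '26] settled the worst-case complexity up to logarithmic factors. Their algorithm also needs an out-degree bound, and it pays its worst-case cost on every input. Thorup and Wang proved that bidirectional estimation is instance-optimal up to polylogarithmic factors, but only against algorithms that receive no degree promise.

We give an algorithm that is instance-optimal under the promise. It is told only $n$ and $\Delta$. On every multigraph and for every target, it makes at most $O(1+\log_\Delta n)$ times as many queries as any correct algorithm, even one designed for that very input, and its running time is within a factor $O(\log n)$ of that optimum. The same holds among simple graphs with degrees at most $(1-\Omega(1))n$, with one more logarithmic factor for nearly complete graphs. The known worst-case bound follows, and on Eulerian graphs of constant degree we improve it polynomially.

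We also show that neither qualification can be removed. For every $\eta>0$ there is a constant $\Delta$ for which every algorithm loses a factor $\Omega(\log^{1-\eta}n)$ on some input. Among simple graphs, a constant number of nodes of out-degree $(1-o(1))n$ can force a polynomial loss.
\end{abstract}

\section{Introduction}

The PageRank centrality $\pi(t)$ of a node $t$ in a directed graph~\cite{BP98} is the probability that a random walk with a uniformly random start ends at $t$, when the walk stops before each step with a constant probability $\alpha\in(0,1)$. We want to approximate $\pi(t)$ within a constant relative error while reading little of the graph.

Let the graph have $n$ nodes, $m$ edges, in-degrees at most $\Delta$, and maximum out-degree $\Dout$. Write
\[
\lambda=1-\alpha,\qquad \beta=\log_\Delta(1/\lambda),\qquad M=\min\{\Delta,\Dout,\sqrt m\}.
\]
The main case is $\lambda\Delta>1$, in which $0<\beta<1$. Wang, Wei, Wen, and Yang~\cite{WWWY24} proved that $O(\sqrt{nM})$ time suffices on simple graphs. Thorup, Wang, Wei, and Yang~\cite{TWWY26} showed that knowing the degree bounds helps. Their algorithm \texttt{RoundingPush} is given $n$, $\Delta$ and $\Dout$, and takes time
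\begin{equation}\label{eq:old}
\widetilde O\big(n^{1/2-\gamma}M^{1/2}\big),\qquad \gamma=\frac{\beta}{4-2\beta},
\end{equation}
or polylogarithmic time if $\lambda\Delta\le1$. They also construct graphs on which \eqref{eq:old} is tight up to logarithmic factors.

This leaves open what the promise is worth on any other graph. The sampling phase of \texttt{RoundingPush} costs about \eqref{eq:old} whatever the input. Thorup and Wang~\cite{TW25} did determine the complexity of individual inputs, up to polylogarithmic factors, but for algorithms that must be correct on \emph{all} graphs. They point out that their result does not apply once degree bounds constrain the input. We determine the complexity of individual inputs under the in-degree promise.

\subsection{Our Results}

An algorithm is \emph{good} for a class of graphs if, for every graph in the class and every target $t$, its output lies in $[\frac12\pi(t),\frac32\pi(t)]$ with probability at least $9/10$. Its \emph{cost} on an input is one plus its expected number of queries. Let $\OPTm(G,t)$ be the infimum of the costs on $(G,t)$ of all algorithms that are good for $n$-node multigraphs with in-degrees at most $\Delta$. Define $\OPTs(G,t)$ in the same way for simple graphs. The algorithms in these infima may have $G$ and $t$ built in.

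Let $\pi(v,t)$ be the probability that the walk ends at $t$ when it starts at $v$. For $\lambda\Delta>1$, our measure of the difficulty of an input is
\begin{equation}\label{eq:T}
T=T_\Delta(G,t)=\inf_{r>0}\left\{W(r)+\frac{r}{\pi(t)}\left(\frac{W(r)}{n}\right)^{\beta}\right\},
\qquad
W(r)=1+\sum_{v:\ \pi(v,t)>r}\din(v).
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
The algorithm \Alg, given only $n$, $\Delta$ and $t$, is good for multigraphs with in-degrees at most $\Delta$. If $\lambda\Delta>1$, then on input $(G,t)$ it makes $O\big(T\cdot(1+\log_\Delta n)\big)$ queries and takes $O(T\log n)$ time, in expectation. If $\lambda\Delta\le1$, it takes $O(\log n)$ time.
\end{theorem}

\begin{theorem}[Lower bound on every input]\label{thm:lower}
Let $\lambda\Delta>1$, let $G$ have in-degrees at most $\Delta$, and let $t$ be any node.
\begin{enumerate}
\item[(a)] $\OPTm(G,t)=\Omega(T)$.
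\item[(b)] If $G$ is simple and its in- and out-degrees are at most $(1-c)n$ for a constant $c>0$, then $\OPTs(G,t)=\Omega(\min\{T,\,n/\log n\})$.
\end{enumerate}
Both bounds hold even for algorithms that are also promised out-degrees at most $3\Dout$. If the promise is $\Dout$ itself, they hold with the loss of a factor $\Delta$.
\end{theorem}

The next proposition bounds $T$ in familiar terms.

\begin{proposition}\label{prop:T}
Let $\lambda\Delta>1$.
\begin{enumerate}
\item[(a)] If $G$ is simple, then $T=O(n^{1/2-\gamma}M^{1/2})$.
\item[(b)] Always $T\le 1+n^{-\beta}/\pi(t)=O(n)$.
\item[(c)] If $\din(v)=\dout(v)$ for all $v$, then $T=O\big(\din(t)^{1/2}\,n^{(1-\beta)/2}\big)$.
\end{enumerate}
\end{proposition}

Thus \Alg\ is within $O(1+\log_\Delta n)$ of the optimum in queries, which is a constant when $\Delta=n^{\Omega(1)}$, and within $O(\log n)$ in time. This covers every multigraph. It also covers every simple graph as in Theorem~\ref{thm:lower}(b) with $M\le n/\log^2n$, because then $T=O(n/\log n)$. For larger $M$ we lose one more factor $\log n$.

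Theorem~\ref{thm:upper} and Proposition~\ref{prop:T}(a) give the main theorem of~\cite{TWWY26}, with a single logarithmic factor and without knowledge of $\Dout$. On other inputs the gain is polynomial. For example, on the de Bruijn graph of constant degree $\Delta>1/\lambda$, the running times are as follows (see the remark ending Section~\ref{sec:lower}).
\begin{center}
\begin{tabular}{lc}
\hline
any algorithm without a degree promise, including that of~\cite{TW25} & $\Omega(n^{1/(2+\beta)})$\\
\texttt{RoundingPush}~\cite{TWWY26} & $\widetilde\Theta(n^{(1-\beta)/(2-\beta)})$\\
\Alg & $O(n^{(1-\beta)/2}\log n)$\\
\hline
\end{tabular}
\end{center}
The last exponent is strictly the smallest. In particular, knowledge of $\Delta$ cannot be dropped.

One would like a single algorithm that is within a constant factor of the optimum on every graph, with no condition on out-degrees. Both parts of this wish are impossible.

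\begin{theorem}[Limits of instance-optimality]\label{thm:limits}
Fix a constant $\Delta>1/\lambda$. Each of the following holds for infinitely many $n$ and for every algorithm $\mathcal A$ that is good for simple $n$-node graphs with in-degrees at most $\Delta$.
\begin{enumerate}
\item[(a)] If $\beta<1/5$, there is a simple input $(G,t)$ with all out-degrees equal to $1$ on which $\mathcal A$ costs $\Omega(\log^{1-5\beta}n)\cdot\OPTm(G,t)$.
\item[(b)] There is a simple input $(G,t)$, in which all but $\Delta-1$ nodes have out-degree $1$, on which $\mathcal A$ costs $n^{\Omega(1)}\cdot\OPTs(G,t)$.
\end{enumerate}
\end{theorem}

Since $\beta\to0$ as $\Delta\to\infty$, part (a) shows that the logarithmic ratio cannot be lowered to $\log^{1-\eta}n$ for all constant $\Delta$. We do not determine the exact ratio for a given constant $\Delta$. Part (b) contrasts with the setting without a promise, where instance-optimality holds on all sparse graphs~\cite{TW25}.

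\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model, reviews earlier work, and collects our tools. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:limits} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:limits}. The appendix proves a sampling lemma and Proposition~\ref{prop:T}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The node set is $V=\{1,\dots,n\}$ with $n\ge2$, and every node has an outgoing edge. Self-loops are allowed, and \emph{simple} means that there are no parallel edges. Degrees count multiplicities. For an edge $(u,v)$, we call $u$ a \emph{parent} of $v$ and $v$ a \emph{child} of $u$. An \emph{in-tree} has all edges directed towards the root and in-degrees at most $\Delta$. It is \emph{complete} if all leaves have the same depth and all other nodes have $\Delta$ parents. For $\Delta\ge2$, any $s$ nodes can be arranged in an in-tree of depth at most $\lceil\log_\Delta s\rceil$. Hidden constants may depend on $\alpha$ and $c$. They depend on $\Delta$ only where $\Delta$ is declared constant.

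\paragraph{PageRank.}
Let $P$ be the transition matrix of the simple random walk. Then
\[
\pi(u,v)=\alpha\sum_{i\ge0}\lambda^iP^i(u,v),\qquad
\pi_i(v)=\frac{\alpha\lambda^i}{n}\sum_uP^i(u,v),\qquad
\pi(v)=\sum_{i\ge0}\pi_i(v)\ge\frac\alpha n .
\]
The rows of $P^i$ sum to $1$ and its columns sum to at most $\Delta^i$. We often use $\lambda^i=(\Delta^i)^{-\beta}$.

\paragraph{Graph-Access Model.}
Every node has an ordered in-list and out-list. Each edge occupies one \emph{out-slot} at its tail and one \emph{in-slot} at its head. A query names a node and asks for its in-degree, its out-degree, or the entry in one of its slots. This is the adjacency-list model of~\cite{TW25}, and all lower bounds and optima refer to it. Our algorithm names only $t$, uniformly random nodes, and nodes returned by queries. It therefore also runs in the arc-centric model of~\cite{TWWY26}. Arithmetic and dictionary operations take unit time.

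All our lower bounds rest on one observation.

\begin{lemma}\label{lem:couple}
Let $G,G'$ be possibly random graphs such that always $\pi_G(t)=x$ and $\pi_{G'}(t)>3x$, for a fixed $x$. Under any coupling, the runs of a good algorithm on $G$ and $G'$ differ with probability at least $4/5$.
\end{lemma}
\begin{proof}
The output is at most $3x/2$ with probability at least $9/10$ on $G$ and at most $1/10$ on $G'$.
\end{proof}

\subsection{Literature Review}

Backward exploration by pushes is due to Andersen et al.~\cite{ABCHMT08}. Lofgren, Banerjee, and Goel~\cite{LBG16} combined it with forward walks. Bressan, Peserico, and Pretto~\cite{BPP23} obtained the first fully sublinear worst-case bound, which~\cite{WWWY24} and~\cite{TWWY26} sharpened as described above. From~\cite{TWWY26} we take two ideas: prolonging forward walks by a fixed number of steps, and using a hidden in-tree in the lower bound.

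Measuring an input by the level sets of $\pi(\cdot,t)$, and proving a lower bound by altering the part of that input which an algorithm rarely visits, are due to Thorup and Wang~\cite{TW25}. For $\Delta=n$, our $T$ is essentially their measure $T^*$. On simple graphs with degrees at most $(1-c)n$, they prove an upper bound $O(T^*\log n)$ and a lower bound $\Omega(T^*/\log^{3/2}n)$. They also treat multigraphs, adjacency queries, and a few nodes of very high degree. Their alterations need not respect an in-degree bound, so they do not apply to our problem. Bertram et al.~\cite{BJTWY26} recently studied instance-optimality for single-pair Personalized PageRank, again without a degree promise.

\subsection{The Pushback Operation and the Invariant}

A \emph{state} consists of reserves $p(v)$ and residues $\rho(v)$. Initially all are zero except $\rho(t)=1$. A \emph{push} on $v$ sets $x=\rho(v)$, resets $\rho(v)$ to $0$, adds $\alpha x$ to $p(v)$, and adds $\lambda x/\dout(u)$ to $\rho(u)$ for each edge $(u,v)$. Write $\bar p=\frac1n\sum_vp(v)$.

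\begin{lemma}[\cite{ABCHMT08}]\label{lem:inv}
After any sequence of pushes, $\pi(v,t)=p(v)+\sum_w\pi(v,w)\rho(w)$ for all $v$. Consequently, $\pi(t)=\bar p+\sum_w\pi(w)\rho(w)$.
\end{lemma}

\subsection{Sequential Sampling}

We use the stopping rule of Dagum, Karp, Luby, and Ross~\cite{DKLR00}, adapted to samples whose ranges vary. The proof is in the appendix.

\begin{lemma}\label{lem:stop}
Let $\eps,\delta\in(0,1/2]$ and $\Upsilon=8\eps^{-2}\ln(2/\delta)$. Let $B_1\ge B_2\ge\cdots$ be fixed numbers, and let $X_k\in[0,B_k]$ be independent with common mean $\mu>0$. Let $\tau$ be the first $k$ with $\sum_{i\le k}X_i/B_i\ge\Upsilon$. Then $\hat\mu=\Upsilon/\sum_{i\le\tau}B_i^{-1}$ satisfies $|\hat\mu-\mu|\le\eps\mu$ with probability at least $1-\delta$. Moreover, $\E[\tau]\le k+(\Upsilon+1)B_k/\mu$ for every $k\ge1$.
\end{lemma}

\section{Our Upper Bounds}\label{sec:upper}

We prove Theorem~\ref{thm:upper} for arbitrary accuracy and confidence. Taking $\eps=1/2$ and $\delta=1/10$ below gives the original statement.

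\begin{theorem}\label{thm:detail}
Let $\eps,\delta,\Upsilon$ be as in Lemma~\ref{lem:stop}. With probability at least $1-\delta$, \Alg\ returns $\pi(t)$ within relative error $\eps$. If $\lambda\Delta>1$, it makes $O\big(T^{(\Upsilon)}(1+\log_\Delta n)\big)$ queries and takes $O(T^{(\Upsilon)}\log n)$ time in expectation, where
\[
T^{(\Upsilon)}=\Upsilon+\inf_{r>0}\left\{W(r)+\Upsilon\,\frac{r}{\pi(t)}\left(\frac{W(r)}n\right)^\beta\right\}\le2\Upsilon T .
\]
If $\lambda\Delta\le1$, it takes $O(\Upsilon\log(n/\eps))$ time.
\end{theorem}

\subsection{Technical Overview}

After some pushes, it remains to estimate $\sum_v\pi(v)\rho(v)$, where $\rho$ is supported on $f$ nodes. We split the walks that contribute to this sum at length $h\approx\log_\Delta(n/f)$. Long walks are sampled forwards with their first $h$ stopping decisions skipped, so each sample is scaled by $\lambda^h$. Short walks are sampled backwards from the support of $\rho$. At each length there are at most about $f\Delta^h\approx n$ of them, and the same factor $\lambda^h$ appears. Both estimators therefore have a range smaller than that of the usual bidirectional estimator by a factor $(f/n)^\beta$.

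The algorithm can compute this range from the state. It therefore needs no estimates of individual PageRank values and no rounding of residues. It pushes and samples at the same pace until the stopping rule is satisfied.

\subsection{Technical Details}

Assume $\lambda\Delta>1$ until the last paragraph of this section. For a state $(p,\rho)$, let $F$ be the support of $\rho$, let $f=|F|$ and $\rho_{\max}=\max_v\rho(v)$, and put
\[
B(p,\rho)=\bar p+\kappa\,\rho_{\max}\,(f/n)^\beta,\qquad \kappa=1+\frac{\alpha\Delta}{\lambda\Delta-1}.
\]
The number $\kappa$ decreases with the integer $\Delta>1/\lambda$, so it is bounded in terms of $\alpha$.

\begin{lemma}\label{lem:sample}
Given a state, we can draw a random variable $X\in[0,B(p,\rho)]$ with mean $\pi(t)$ in expected time $O(1+\log_\Delta n)$.
\end{lemma}
\begin{proof}
If $f=0$, return $\bar p$. Otherwise let $h=1+\lfloor\log_\Delta(n/f)\rfloor$, so that
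\[
f\Delta^{h-1}\le n\qquad\text{and}\qquad\lambda^h\le(f/n)^\beta .
\]

\emph{Long walks.} Draw $J\ge0$ with $\Pr\{J=j\}=\alpha\lambda^j$. Walk $J+h$ steps from a uniform node, ending at $u$, and set $X_{\rm f}=\lambda^h\rho(u)$. Since $\lambda^h\Pr\{u=v\}=\sum_{i\ge h}\pi_i(v)$, we have $\E[X_{\rm f}]=\sum_v\rho(v)\sum_{i\ge h}\pi_i(v)$.

\emph{Short walks.} We use Knuth's random-path estimator~\cite{Knu75}. Draw $v_0$ uniformly from $F$ and set $w_0=1$. For $i=1,\dots,h-1$, choose a uniform in-edge $(v_i,v_{i-1})$ and set
\[
w_i=w_{i-1}\cdot\lambda\,\din(v_{i-1})/\dout(v_i).
\]
If there is no in-edge, all remaining $w_i$ are $0$. Summing over the walks of length $i$ that end at $v_0$ gives $\E[w_i\mid v_0]=n\pi_i(v_0)/\alpha$. Hence
\[
X_{\rm b}=f\rho(v_0)\,\frac\alpha n\sum_{i<h}w_i
\qquad\text{has mean}\qquad \sum_v\rho(v)\sum_{i<h}\pi_i(v).
\]
As $w_i\le(\lambda\Delta)^i$,
\[
X_{\rm b}\le f\rho_{\max}\,\frac\alpha n\cdot\frac{(\lambda\Delta)^h}{\lambda\Delta-1}\le(\kappa-1)\rho_{\max}\lambda^h .
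\]
Return $X=\bar p+X_{\rm f}+X_{\rm b}$. Its mean is $\pi(t)$ by Lemma~\ref{lem:inv}.
\end{proof}

States are produced by a deterministic procedure $\texttt{Push}(K)$, where $K\ge1$ is a budget. State $0$ is the initial state. For $i=1,\dots,\lceil\log_2n\rceil$, stage $i$ pushes nodes with $\rho(v)>2^{-i}$, in a fixed order, until none is left. The result is state $i$. Query answers are cached. The procedure aborts as soon as the next push would make the total in-degree of the distinct pushed nodes exceed $K-1$. Among the completed states, it returns one with the smallest value of $B$.

\begin{lemma}\label{lem:push}
$\texttt{Push}(K)$ makes $O(K)$ queries and takes $O(K\log n)$ time. If $K\ge W(r)$, the returned state satisfies $B=O\big(\pi(t)+r(W(r)/n)^\beta\big)$.
\end{lemma}
\begin{proof}
At most $K$ nodes ever hold a residue, which gives the query bound. At the start of stage $i$, Lemma~\ref{lem:inv} gives $\pi(v,t)-p(v)\le2^{1-i}$. Each push in the stage raises $p(v)$ by more than $\alpha2^{-i}$, and $p(v)\le\pi(v,t)$ always holds. So each node is pushed at most $2/\alpha$ times per stage. A stage thus takes $O(K)$ time, including the time to store its state.

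Let $i\le\lceil\log_2n\rceil$ be the largest positive integer with $\alpha2^{-i}\ge r$, or let $i=0$ if there is none. Every node pushed in stages $1,\dots,i$ has $\pi(v,t)\ge p(v)>r$. Hence state $i$ is completed and has $f\le W(r)$. By the choice of $i$, either $\rho_{\max}\le2r/\alpha$, or $\rho_{\max}\le1/n\le\pi(t)/\alpha$. The bound follows from $\bar p\le\pi(t)$ and $f\le n$.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Alg(t,\eps,\delta)$ for $\lambda\Delta>1$}
$\Upsilon\gets8\eps^{-2}\ln(2/\delta)$, \ $a\gets0$, \ $b\gets0$\;
\For{$k=1,2,3,\dots$}{
  \lIf{$k$ is a power of two}{$(p,\rho)\gets\texttt{Push}(k)$ and $B\gets B(p,\rho)$}
  draw $X$ from $(p,\rho)$ as in Lemma~\ref{lem:sample}\;
  $a\gets a+X/B$, \ $b\gets b+1/B$\;
  \lIf{$a\ge\Upsilon$}{\Return $\Upsilon/b$}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Let $B_k$ be the value of $B$ in iteration $k$. A larger budget completes at least the same states, so $B_1,B_2,\dots$ is a fixed non-increasing sequence. Lemma~\ref{lem:stop} now gives the error guarantee.

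For any $r>0$, iteration $k=2W(r)$ uses a budget of at least $W(r)$. By Lemmas~\ref{lem:stop} and~\ref{lem:push}, the number $\tau$ of iterations satisfies $\E[\tau]=O(T^{(\Upsilon)})$. The calls to \texttt{Push} use $O(\tau)$ queries and $O(\tau\log n)$ time in total. Whether sample $k$ is drawn depends only on earlier samples, so sampling takes expected time $O\big((1+\log_\Delta n)\E[\tau]\big)$.

If $\lambda\Delta\le1$, the algorithm uses only backward walks from $t$. At a node $v$, with probability $\lambda\din(v)\le1$ the walk picks a uniform in-edge $(u,v)$, and it then moves to $u$ with probability $1/\dout(u)$. In all other cases it stops. It makes at least $i$ moves with probability $n\pi_i(t)/\alpha$. Let $h=\lceil\log_{1/\lambda}(3n/(\alpha\eps))\rceil$, so that $\sum_{i\ge h}\pi_i(t)\le\lambda^h\le\eps\pi(t)/3$. Let $X$ be one plus the number of moves, truncated at $h$. Then $X$ has mean $\frac n\alpha\sum_{i<h}\pi_i(t)$ and is drawn in time $O(X)$. Apply Lemma~\ref{lem:stop} with $B_k=h$ and accuracy $\eps/3$, and multiply the result by $\alpha/n$. The samples sum to $O(\Upsilon h)$, which bounds the time.
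\end{proof}

\section{Our Lower Bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by rebuilding a rarely visited set of nodes into an in-tree and attaching it where its walks are likely to reach $t$. The difficulty is that $G$ is arbitrary. All its in-degrees may already equal $\Delta$, so the displaced edges may have no free place to go, and the degrees of all other nodes must not change. The following lemma handles this.

\begin{lemma}[Rewiring]\label{lem:rewire}
Let $G$ have in-degrees at most $\Delta\ge2$. Let $e^*=(a^*,v^*)$ be an edge, and let $\cX=\cY\sqcup\cZ$ be a set of $N$ nodes avoiding $a^*$ and $v^*$, with $1\le|\cZ|\le N/2$. There is a graph $G'$ on $V$ with in-degrees at most $\Delta$ and out-degrees between $1$ and $3\Dout$ such that:
\begin{enumerate}
\item[(i)] Nodes outside $\cX$ keep their degrees. Their lists change only in slots that held $e^*$ or a node of $\cX$.
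\item[(ii)] The nodes of $\cZ$ have out-degree $1$ and form an in-tree of depth at most $\lceil\log_\Delta|\cZ|\rceil$, whose root points to $v^*$.
\end{enumerate}
If $G$ is simple and every node has fewer than $|\cY|$ parents in $\cX$ and fewer than $|\cY|$ children in $\cX$, then $G'$ can be taken simple.
\end{lemma}
\begin{proof}
Delete $e^*$ and all edges with an endpoint in $\cX$. Call the vacated slots of nodes outside $\cX$ \emph{open}. We add edges in four steps. The remarks about parallel edges concern the simple case, in which each node has at most $|\cY|$ open slots of each kind.

\emph{Step 1.} Build the in-tree on $\cZ$, and let its root point to $v^*$ through the in-slot of $e^*$. Give each node of $\cY$ a self-loop. The nodes of $\cX$ can now receive
\[
C=\Delta N-(|\cZ|-1)-|\cY|=(\Delta-1)N+1
\]
further edges in total. Suppose that $G$ had $k$ edges inside $\cX$. Then at most $\Delta N-k+1$ out-slots are open. At least $N-k$ in-slots are open, because every node of $\cX$ had an outgoing edge. So the number of open out-slots exceeds the number of open in-slots by at most $C$.

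\emph{Step 2.} While more than $C$ out-slots are open, there is an open in-slot, say at $b$. Join an open out-slot to it by a new edge. This preserves the difference between the two counts. We can avoid a parallel edge: $b$ currently has at most $\Delta-1$ parents, and together they own at most $(\Delta-1)N<C$ open out-slots.

\emph{Step 3.} Sort $\cX$ by decreasing spare in-capacity. Form a sequence of length $C$ in rounds $i=1,\dots,\Delta$, where round $i$ lists, in this order, the nodes with spare capacity at least $i$. Each round is a prefix of the order, and rounds $1,\dots,\Delta-1$ contain $\cY$. Hence any $|\cY|$ consecutive entries are distinct. Assign the remaining open out-slots to successive entries, treating the slots of each node consecutively. This creates no parallel edge.

\emph{Step 4.} Fill the remaining open in-slots with edges from the nodes of $\cY$, taken cyclically, again treating the slots of each node consecutively. This creates no parallel edge. There are at most $N\Dout$ such slots, so each node of $\cY$ ends with out-degree at most $2\Dout+1$.
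\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let a good algorithm have cost $Q$ on $(G,t)$. In case (a), put $c=1$. Fix a sufficiently small constant $c_1=c_1(c)>0$. We may assume $Q\le c_1n$ in case (a), because $T=O(n)$. We may assume $Q\le c_1n/\log n$ in case (b). We show that $T=O(Q)$.

\emph{The attachment edge.} Put $K=4Q$ and list the nodes with $\pi(v,t)>0$ in decreasing order of this value. If their total in-degree is less than $K$, letting $r\to0$ in \eqref{eq:T} gives $T\le K+1$. Otherwise, let $V^*$ be the shortest prefix with total in-degree at least $K$, and let $r$ be the value of its last node. Then
\[
W(r)\le K+1\qquad\text{and}\qquad|V^*|\le K+1 .
\]
For the second bound, every listed node $v\ne t$ has a child of value at least $\pi(v,t)/\lambda$, which comes earlier in the list. So each node of $V^*\setminus\{t\}$ is the tail of one of the fewer than $K$ edges that enter the nodes before the last one.

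At least $K$ edges have their head in $V^*$. For one of them, $e^*=(a^*,v^*)$, the probability that the algorithm reads either of its slots is at most $Q/K=1/4$.

We claim that the walks from $v^*$ that stay in $V^*$ and avoid $e^*$ contribute at least $\alpha^2r$ to $\pi(v^*,t)$. A walk that leaves $V^*$ takes at least one step and reaches a node of value at most $\pi(v^*,t)$. Such walks contribute at most $\lambda\pi(v^*,t)$, so those staying in $V^*$ contribute some $y\ge\alpha\pi(v^*,t)\ge\alpha r$. Among the latter, the walks that return to $v^*$ contribute at most $\lambda y$. The rest avoid $e^*$, which proves the claim.

\emph{The hidden set.} Let $q(v)$ be the probability that $v$ is named in or returned by a query, so that $\sum_vq(v)\le2Q$. The set $U=V\setminus(V^*\cup\{a^*\})$ has at least $(1-c/4)n$ nodes. Choose a uniformly random $\cX\subseteq U$ of size $N=\lfloor n/(32Q)\rfloor$. By Markov's inequality, $\sum_{v\in\cX}q(v)\le1/2$ with probability at least $5/6$.

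In case (b), the parents of any node make up at most a fraction $(1-c)/(1-c/4)\le1-3c/4$ of $U$, and so do its children. By Hoeffding's bound for sampling without replacement~\cite{Hoe63}, the probability that some node has more than $(1-c/2)N$ parents or children in $\cX$ is at most $2n\exp(-c^2N/8)$. This is at most $1/2$ by the choice of $c_1$.

Fix an $\cX$ that has all these properties, and let $\cZ\subseteq\cX$ have size $s=\lfloor cN/4\rfloor=\Omega(n/Q)$. Since $(1-c/2)N<N-s$, Lemma~\ref{lem:rewire} yields a graph $G'$ in the class for which the algorithm is good.

\emph{Comparing the graphs.} With the same random choices, the runs on $G$ and $G'$ agree unless the run on $G$ meets $\cX$ or reads $e^*$. They therefore differ with probability at most $3/4$, and Lemma~\ref{lem:couple} forces $\pi_{G'}(t)\le3\pi_G(t)$.

The walks in the claim above have the same probabilities in $G'$. Counting only starts in $\cZ$,
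\[
\pi_{G'}(t)\ge\frac sn\,\lambda^{\lceil\log_\Delta s\rceil+1}\alpha^2r\ge\frac{\alpha^2\lambda^2\,r\,s^{1-\beta}}n .
\]
Hence $r/\pi_G(t)=O(n^\beta Q^{1-\beta})$. Using this $r$ in \eqref{eq:T} gives
\[
T\le5Q+O(n^\beta Q^{1-\beta})\,(5Q/n)^\beta=O(Q).
\]

\emph{The exact out-degree promise.} Omit Step 4 of the rewiring and discard the unfilled in-slots. No out-degree now exceeds $\Dout$, but the children of $\cX$ in $G$ may have altered in-lists, so the run must avoid them too. A given node lies in $\cX$ or is such a child with probability at most $(\Delta+1)N/|U|$. Repeat the argument with $N$ and the assumed bound on $Q$ both divided by $\Delta+1$. It gives $T=O(\Delta Q)$.
\end{proof}

\paragraph{Remark.}
Consider the de Bruijn graph of constant degree $\Delta$. It is simple and regular, so $\pi(t)=1/n$ and Proposition~\ref{prop:T}(c) applies. For $k\le\log_\Delta n$, exactly $\Delta^k$ nodes have a walk of length $k$ to $t$, and each of them has $\pi(v,t)\ge\alpha\Delta^{-k(1+\beta)}$. Having no promise amounts to the promise $n$, for which the last factor in \eqref{eq:T} is at least $\lambda$. So $T_n(G,t)=\Omega(\min\{\Delta^k,\,n\Delta^{-k(1+\beta)}\})$. Taking $\Delta^k=\Theta(n^{1/(2+\beta)})$ in Theorem~\ref{thm:lower}(b) gives the first row of the table in the introduction.

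\section{Limits of Instance-Optimality}\label{sec:limits}

In this section $\Delta>1/\lambda$ is a constant, and $\sigma=1/(1-\beta)$, so that $(\lambda\Delta)^\sigma=\Delta$. Both constructions contain a complete in-tree $\cT$ of depth $d\to\infty$, with root $t$ and $S=\Delta^d$ leaves. The root points to a node $z$ whose only out-edge is a self-loop. No other edge enters or leaves $\cT\cup\{z\}$. Therefore
\[
\mu:=n\pi_G(t)=\alpha\sum_{i\le d}(\lambda\Delta)^i=\Theta(S^{1-\beta}).
\]
In each construction, $G$ is drawn from a family in which every good algorithm costs $\Omega(S)$ on some member, while each member has a much cheaper algorithm of its own.

\subsection{Algorithms Designed for One Input}

The algorithm for $G$ compares parts of the actual input $G'$ with $G$. If it finds a difference, or if the target is not $t$, it reads all of $G'$ and answers exactly. Otherwise it answers $\mu/n$. We say that $G'$ \emph{survives} if the comparisons find no difference with probability more than $1/10$. The algorithm is good provided that every surviving $G'$ has $n\pi_{G'}(t)\in[\frac23\mu,2\mu]$.

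Let $P'$ be the transition matrix of $G'$, and let $R$ be the set of nodes of $\cT$ whose in-lists differ in $G'$. Define
\[
\Phi=\sum_{u\notin\cT}\pi_{G'}(u,t),\qquad
\psi(y)=\sum_{v\in R}\sum_{i\ge0}\lambda^{i+\operatorname{depth}(v)}P'^{\,i}(y,v).
\]
The \emph{weight} of a walk is the product of $\lambda P'(u,v)$ over its steps $(u,v)$. A walk from outside $\cT$ to $t$ has a last step that is not an edge of $\cT$. This step ends in $R$, and the walk then follows $\cT$. So $\psi(y)$ bounds the total weight of the continuations of such walks from a visit to $y$ that occurs no later than the end of that step.

\begin{lemma}\label{lem:verify}
For $1\le\xi\le S$, there are comparisons using $O(S/\xi+d)$ queries such that every surviving $G'$ with in-degrees at most $\Delta$ has the following properties.
\begin{enumerate}
\item[(i)] The out-lists of $t$ and $z$ are unchanged, and $\frac23\mu\le\sum_{u\in\cT}\pi_{G'}(u,t)\le\mu$.
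\item[(ii)] $\sum_{y\in A}\psi(y)=O\big((\xi^2/S)^\beta|A|^{1-\beta}\big)$ for every $A\subseteq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compare the out-lists of $t$ and $z$. Draw six nodes $u\in\cT$, each with probability $\pi_G(u,t)/\mu$, and compare the out-lists along their paths to $t$. As $(2/3)^6<1/10$, the unchanged paths in a surviving graph contribute at least $\frac23\mu$.

No walk in $G'$ visits $t$ twice. So the numbers $x_i=\sum_{u\in\cT}P'^{\,i}(u,t)$ satisfy $x_i\le\Delta^i$ and $\sum_ix_i\le|\cT|=\sum_{i\le d}\Delta^i$. Under these constraints, $\alpha\sum_i\lambda^ix_i\le\mu$. This proves (i).

Next compare the in-lists of all nodes of depth at most $d-\log_\Delta\xi$, and of $3\lceil|\cT|/\xi\rceil$ random nodes of $\cT$. In a surviving graph, $|R|\le\xi$ and $\lambda^{\operatorname{depth}(v)}\le(\xi/S)^\beta$ for all $v\in R$. The bounds on the row and column sums of $P'^{\,i}$ give
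\[
\sum_{y\in A}\psi(y)\le(\xi/S)^\beta\sum_{i\ge0}\lambda^i\min\{|A|,\Delta^i\xi\}=O\big((\xi/S)^\beta|A|^{1-\beta}\xi^\beta\big),
\]
where we split the sum at the point where $\Delta^i\xi$ reaches $|A|$.
\end{proof}

By (i), it remains in each construction to add comparisons that ensure $\Phi\le\mu$.

\subsection{A Logarithmic Loss Is Necessary}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Here $1<\sigma<5/4$. Put $H=\lfloor d/2\rfloor$ and $g_1=\lceil2\log_\Delta H\rceil$. Choose an integer $g=\Theta(\log d)$ with $g\ge g_1$ and $\Delta^{g(\sigma-1)/(\sigma+1)}\ge d$. For a large constant $C$, let $D$ be the least integer with
\[
s:=\Delta^{D+g}\ge C\,(SH^{2\beta})^\sigma .
\]

A \emph{bush} is a complete in-tree of depth $2g$. A \emph{decoy block} has a \emph{skeleton}, which is a complete in-tree of depth $D$ whose root points to an extra node with a self-loop. In each height-$g$ subtree of the skeleton, one uniformly random leaf receives an edge from the root of a separate bush. The block has $\Theta(s)$ nodes, of which $s$ are bush leaves, and all but a fraction $O(\Delta^{-g})$ lie in bushes.

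The graph $G$ consists of $\cT$, $z$, and $\lceil S/H\rceil$ independent decoy blocks. Each block has a fixed set of labels, assigned to its nodes uniformly at random. The orders of the lists do not depend on the labels. We have $n=\Theta(sS/H)$ and $H=\Theta(\log n)$.

\emph{Every good algorithm is slow on some $G$.} An \emph{active block} has the same number of nodes and bushes as a decoy block. Its skeleton has depth $D-g+g_1$, with one randomly placed bush in each height-$g_1$ subtree. Unused nodes have self-loops. Obtain $G'$ from $G$ by replacing a random block with a randomly labelled active block, whose root points to a random leaf $x$ of $\cT$. The bush leaves of this block add
\[
\alpha s\lambda^{D+g+g_1+d+2}=\Omega\big(s^{1-\beta}H^{-2\beta}S^{-\beta}\big)>3\mu
\]
to $n\pi(t)$, if $C$ is large enough.

Suppose that $\mathcal A$ costs at most $S/4$ on every $G$. Then with probability at least $1/2$ it never names $x$ and makes at most $H$ queries in the chosen block. We show that $H$ adaptive queries to a decoy block and to an active block produce transcripts at total variation distance $o(1)$. The runs can then be coupled to differ with probability at most $1/2+o(1)$, contradicting Lemma~\ref{lem:couple}.

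In either block, a label that is named before it has been seen belongs to a uniformly random unseen node. Up to distance $O(H^2/s)$, we may treat these nodes as at most $H$ independent uniform nodes of the block. The skeleton has depth at least $D-g\ge d-2g$. So with probability $1-o(1)$, all these nodes lie in bushes that hang from distinct height-$(H+1)$ subtrees of the skeleton. No sequence of $H$ queries can then reach the root of such a subtree.

Now delete all other bushes. What can be explored is a collection of independent complete in-trees of depth $H+1$. Each has one bush at a uniform leaf and is entered at a uniform node of that bush, and newly seen nodes get uniform unused labels. This experiment is the same for both kinds of block. It queries at most $H$ skeleton leaves. Given the experiment, each of these leaves carried a deleted bush with probability at most $\Delta^{-g_1}\le H^{-2}$. So the deletion changes the transcript with probability at most $1/H$, as required.

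\emph{Every $G$ has a fast algorithm.} Partition the block nodes into $O(d)$ classes, according to the three types below and their height. Let class $j$ have $n_j$ nodes, let $f_j$ be the maximum of $n\pi_G(y)/\alpha$ over the class, and put $c_j=n_jf_j^\sigma/n$.
\begin{itemize}
\item Bush nodes of height $i\le2g$ have $n_j=O(n\Delta^{-i})$ and $f_j=O((\lambda\Delta)^i)$. So $c_j=O(1)$.
\item Skeleton nodes of height $i<g$ that are reachable from a bush have $n_j=O(n\Delta^{-2g})$ and $f_j=O((\lambda\Delta)^{2g})$. So $c_j=O(1)$.
\item The other skeleton nodes of height $i$, with the extra nodes counted at height $D$, have $n_j=O(n\Delta^{-g-i})$ and $f_j=O\big((\lambda\Delta)^i(1+\Delta^{-g}(\lambda\Delta)^{2g})\big)$. So $c_j=O(\Delta^{-g(\sigma-1)})$.
\end{itemize}
By the choice of $g$, we get $\Lambda:=\sum_jc_j^{1/(\sigma+1)}=O(\log d)$.

Use Lemma~\ref{lem:verify} with $\xi=H$. In addition, compare the out-lists of $3Q_j$ random nodes of class $j$, where
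\[
Q_j=\big\lceil Q_0\,c_j^{1/(\sigma+1)}\big\rceil,\qquad Q_0=C'n\,(\Lambda H^{2\beta}/S)^\sigma,
\]
and $C'$ is a large constant. In a surviving graph, at most $n_j/Q_j$ nodes of class $j$ have changed out-lists.

A walk from outside $\cT$ to $t$ follows $G$ until it first meets such a node $y$. These initial parts have total weight at most $n\pi_G(y)/\alpha$. Therefore
\[
\Phi\le O\big((H^2/S)^\beta\big)\sum_jf_j\,(n_j/Q_j)^{1/\sigma}
=O\big((H^2/S)^\beta\,(n/Q_0)^{1/\sigma}\Lambda\big)\le\mu .
\]
This algorithm is good for multigraphs. Since $n=\Theta(S^\sigma H^{2\beta\sigma}\cdot S/H)$, its cost on $G$ is
\[
O(Q_0\Lambda+S/H+d)=O\big(S\,H^{4\beta\sigma-1}\log^3d\big).
\]
As $4\sigma<5$, this is smaller than $S/4$ by a factor $\Omega(\log^{1-5\beta}n)$.
\end{proof}

\subsection{The Out-Degree Condition Is Necessary}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
The \emph{core} of $G$ consists of $\cT$, $z$, and a set $\cD$ of $\lceil CS^\sigma\rceil$ nodes with self-loops, where $C$ is a large constant. Let $\nu=\Theta(S^\sigma)$ be its size. There are also $\Delta-1$ \emph{hubs} without parents, and $20S\nu$ \emph{bulk} nodes. Each bulk node has a self-loop and an edge from every hub. The labels of $\cD$ and the bulk are permuted together at random, independently of the orders of the lists. We have $n=\Theta(S^{1+\sigma})$.

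\emph{Every good algorithm is slow on some $G$.} Obtain $G'$ by rebuilding $\cD$ into an in-tree of depth at most $\lceil\log_\Delta|\cD|\rceil$, whose root points to a random leaf $x$ of $\cT$. This adds at least $\alpha\lambda^2|\cD|^{1-\beta}S^{-\beta}>3\mu$ to $n\pi(t)$.

Suppose that $\mathcal A$ costs at most $S/10$ on every $G$. It names $x$ with probability at most $1/10$, and makes more than $S$ queries with probability at most $1/10$. No query outside $\cD$ returns a node of $\cD$. So each of the first $S$ queries is the first to name a node of $\cD$ with probability at most $\nu/(20S\nu-2S)\le1/(10S)$. The runs differ with probability at most $3/10$, contradicting Lemma~\ref{lem:couple}.

\emph{Every $G$ has a fast algorithm.} Put
\[
\xi=S^{1/(1+2\beta\sigma)},\qquad k=\eta\,(S/\xi^{2\beta})^\sigma,
\]
where $\eta>0$ is a small constant. Note that $k\to\infty$. Use Lemma~\ref{lem:verify}, compare the out-degrees of the hubs, and compare both lists of $3\lceil\nu/k\rceil=O(S/\xi)$ random core nodes.

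In a surviving simple graph $G'$, at most $k$ core nodes have a changed list. Each hub then has at most $k+\Delta$ children outside the bulk, so it misses at most $k+\Delta$ bulk nodes. Call a bulk node \emph{full} if all hubs are its parents in $G'$. A full node has at most one other parent. Let $A$ consist of the changed core nodes and the bulk nodes that are not full. Then $|A|=O(k)$.

Take a walk from outside $\cT$ to $t$. Consider its part after the last visit to a hub, or the whole walk if it visits none. Let $y$ be the first node of that part that is not full. We claim that $y\in A$. This is clear for a bulk node. A core node $y$ is either entered from outside the core, and then its in-list has changed, or it is the start of the walk. In the latter case it has only a self-loop in $G$, so its out-list has changed.

For fixed $y$, the initial parts up to $y$ have total weight $O(1)$. Indeed, the weight that enters any one node, by starting there or directly from a hub, is at most $1+(n/\alpha)/(20S\nu)=O(1)$. Moreover, for each $i$, at most $\Delta$ walks of length $i$ reach $y$ through full nodes only, and each has weight at most $\lambda^i$. Hence
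\[
\Phi\le O(1)\sum_{y\in A}\psi(y)=O\big((\xi^2/S)^\beta k^{1-\beta}\big)=O\big((\eta S)^{1-\beta}\big)\le\mu .
\]
Thus $\OPTs(G,t)=O(S/\xi+d)$, which is smaller than $S/10$ by a factor $\Omega(\xi)=n^{\Omega(1)}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Let $S_k=\sum_{i\le k}X_i/B_i$ and $m_k=\E[S_k]=\mu\sum_{i\le k}B_i^{-1}$. Then $\hat\mu/\mu=\Upsilon/m_\tau$. The sequence $m_k$ tends to infinity in steps of size at most $1$.

Let $k$ be the last index with $m_k<\Upsilon/(1+\eps)$. If $\hat\mu>(1+\eps)\mu$, then $\tau\le k$ and so $S_k\ge\Upsilon$. By the Chernoff bound, this has probability at most $\exp\big(-\eps^2\Upsilon/(3(1+\eps))\big)\le\delta/2$.

Now let $k$ be the last index with $m_k\le\Upsilon/(1-\eps)$. Since $\Upsilon\eps/2\ge1$, we have $m_k>\Upsilon/(1-\eps)-1\ge\Upsilon/(1-\eps/2)$. If $\hat\mu<(1-\eps)\mu$, then $\tau>k$ and so $S_k<\Upsilon$. This has probability at most $\exp(-\eps^2\Upsilon/8)=\delta/2$.

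Finally, the event $\{\tau\ge i\}$ is independent of $X_i$. So for every $k$,
\[
\Upsilon+1\ge\E[S_\tau]=\sum_i\Pr\{\tau\ge i\}\frac\mu{B_i}\ge\frac\mu{B_k}\sum_{i>k}\Pr\{\tau\ge i\}\ge\frac\mu{B_k}\big(\E[\tau]-k\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
(a) We use the bound $\sum_v\din(v)\pi(v,t)=O(n\pi(t)M)$ of~\cite{WWWY24}, whose proof we recall. The sum is clearly at most $\Delta n\pi(t)$. Grouped by the tails of the edges, it has one term for each node $u$, and this term is at most $\min\{\dout(u)\pi(u,t)/\lambda,\ n\pi(t)\}$. The first option gives the bound with $\Dout$. Using the second option for the at most $\sqrt m$ nodes with $\dout(u)>\sqrt m$ gives the bound with $\sqrt m$.

It follows that $W(r)=1+O(n\pi(t)M/r)$. Put $K=(n^{1-\beta}M)^{1/(2-\beta)}$ and $r=n\pi(t)M/K$. Both terms of \eqref{eq:T} are then $O(K)$. Finally, $K=n^{1/2-\gamma}M^{1/2+\gamma}$, and $M^\gamma\le\Delta^\beta=1/\lambda$.

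(b) Take $r=1$, for which $W(r)=1$.

(c) Put $K=(\din(t)\,n^{1-\beta})^{1/2}$ and $k=\lfloor\log_\Delta K\rfloor$. The nodes that have a walk of length less than $k$ to $t$ have total in-degree at most $2\Delta^k\le2K$. The degree vector is stationary, so $\sum_v\din(v)P^i(v,t)=\din(t)$ for all $i$. Over the remaining nodes, the sum of $\din(v)\pi(v,t)$ is therefore at most $\lambda^k\din(t)\le\din(t)K^{-\beta}/\lambda$. For $r=\din(t)K^{-1-\beta}$ we obtain $W(r)=O(K)$. As $\pi(t)\ge\alpha/n$, the second term of \eqref{eq:T} is $O(\din(t)\,n^{1-\beta}/K)=O(K)$.
\end{proof}

\end{document}
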